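\documentclass[10pt,reqno]{amsart}

\usepackage[colorlinks=true]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,mathtools}
\usepackage{fullpage}
\usepackage{dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\def \T {\mathbb{T}}
\def \Z {\mathbb{Z}}
\def \R {\mathbb{R}}
\def \P {\mathbb{P}}
\def \E {\mathbb{E}}
\def \dd {\mathrm{d}}
\def \sgn {\mathrm{sign}}
\def \Law {\mathrm{Law}}
\def \e {\mathrm{e}}
\def \p {\mathsf{p}}
\def \dt {\Delta t}
\def \dtm {\Delta t_{\mathrm{max}}}

\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
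\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title[Finite-volume invariant measures: a short proof of convergence]{A short proof of the convergence of finite-volume invariant measures for a viscous stochastic scalar conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic conservation laws, Invariant measure, Finite-volume schemes, Logarithmic estimate}
\subjclass[2020]{60H15, 60H35, 65M08}

\begin{document}

\begin{abstract}
We consider a stochastically forced viscous scalar conservation law on the one-dimensional torus, together with its monotone finite-volume discretisation in space and the split-step backward Euler discretisation of the latter in time. Boyaval, Martel and Reygner proved that each scheme has a unique invariant measure, and that these measures converge to the invariant measure of the SPDE in the quadratic Wasserstein distance. We give a short proof of these results, under the same assumptions. It rests on one elementary logarithmic inequality, which implies that the law of any stationary sequence that almost solves the split-step scheme is close to the invariant measure of this scheme. Both uniqueness statements and both limits follow. The argument also shows that the space and time steps may go to zero simultaneously, with no relation between them.
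\end{abstract}

\maketitle

\section{Introduction}

\subsection{Viscous scalar conservation law with random forcing}

Let $\nu>0$, let $\T=\R/\Z$, and let $(W^k)_{k\geq1}$ be independent real Brownian motions. This article is concerned with the equation
\begin{equation}\label{SPDE}
  \dd u=-\partial_xA(u)\dd t+\nu\partial_{xx}u\,\dd t+\sum_{k\geq1}g^k\dd W^k(t),\qquad x\in\T,\quad t\geq0,
\end{equation}
and with the approximation of its invariant measure by the schemes of Boyaval, Martel and Reygner~\cite{BMR}. Our purpose is to give a short proof of their convergence theorem. We begin with the setting, which is theirs.

\subsubsection{Notations}
The norm of $L^m(\T)$ is written $\|\cdot\|_m$ and the scalar product of $L^2(\T)$ is written $\langle\cdot,\cdot\rangle$. The subspaces of mean-zero functions in $L^2(\T)$ and $H^2(\T)$ are $L^2_0(\T)$ and $H^2_0(\T)$. The latter is normed by $\|\partial_{xx}v\|_2$, and its elements satisfy $\|v\|_\infty\leq\|\partial_xv\|_2\leq\|\partial_{xx}v\|_2$.

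\subsubsection{Assumptions on the flux and the noise}

\begin{assumption}[On $A$ and $(g^k)_{k\geq1}$]\label{ass:A}
  The flux $A:\R\to\R$ is $C^2$, with $A'$ polynomially bounded and $A''$ locally Lipschitz continuous. The functions $g^k$ lie in $H^2_0(\T)$, and $\mathsf D:=\sum_{k\geq1}\|\partial_{xx}g^k\|_2^2$ is finite.
\end{assumption}

Thus $W^Q:=\sum_kg^kW^k$ is a Wiener process in $H^2_0(\T)$. For $v\in H^2_0(\T)$ we set $B(v):=-\partial_xA(v)+\nu\partial_{xx}v$, which defines a continuous map from $H^2_0(\T)$ to $L^2_0(\T)$. Random initial conditions are always taken independent of the noise.

\subsubsection{The invariant measure of the SPDE}
The measure to be approximated is provided by Martel and Reygner~\cite[Theorems~1 and~2, Corollary~1]{MR}.

\begin{prop}[Well-posedness and invariant measure for~\eqref{SPDE}]\label{prop:MR}
  Under Assumption~\ref{ass:A}, for each $u(0)\in H^2_0(\T)$ there is a unique adapted process $u$, with continuous paths in $H^2_0(\T)$, such that
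  \[
    u(t)=u(0)+\int_0^tB(u(s))\dd s+W^Q(t),\qquad t\geq0.
  \]
  This process is Markov and has a unique invariant measure $\mu$. If $v\sim\mu$, then $\E[\|\partial_{xx}v\|_2^2]<+\infty$, and $\E[\|v\|_m^m]<+\infty$ for every $m\in[1,+\infty)$.
\end{prop}

This statement, which is also the starting point of~\cite{BMR}, involves no discretisation. Apart from textbook facts, it is the only result that we use without proof.

\subsection{Space discretisation}

Let $N\geq1$. Indices $i$ run over $\Z/N\Z$. We \emph{identify} a vector $\bv\in\R^N$ with the function equal to $v_i$ on the cell $(\frac{i-1}N,\frac iN]$. In particular $\langle\bv,\bw\rangle=\frac1N\sum_iv_iw_i$, and $\R^N_0:=\{\bv\in\R^N:\sum_iv_i=0\}$ is a subspace of $L^2_0(\T)$. The operator $\Pi_N$ replaces a function by its average on each cell. It is a contraction of every $L^m(\T)$, so that $\bW^N:=\Pi_NW^Q$ is a Wiener process in $\R^N_0$ with $\sum_k\|\Pi_Ng^k\|_2^2\leq\mathsf D$.

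\begin{assumption}[On the numerical flux]\label{ass:Abar}
  The function $\overline A:\R^2\to\R$ is $C^1$, with locally Lipschitz continuous derivatives, and $\overline A(v,v)=A(v)$ for all $v\in\R$. There are $\mathsf C_{\bar A}>0$ and an integer $\p\geq1$ such that, for all $v,w\in\R$,
  \begin{equation}\label{eq:mono}
    0\leq\partial_1\overline A(v,w)\leq\mathsf C_{\bar A}(1+|v|^\p),\qquad 0\leq-\partial_2\overline A(v,w)\leq\mathsf C_{\bar A}(1+|w|^\p).
  \end{equation}
\end{assumption}

Define $\bb:\R^N_0\to\R^N_0$, whose dependence on $N$ is left implicit, by
\[
  b_i(\bv):=-N\left(F_i(\bv)-F_{i-1}(\bv)\right),\qquad F_i(\bv):=\overline A(v_i,v_{i+1})-\nu N(v_{i+1}-v_i).
\]
This map is $C^1$ and has polynomial growth. The \emph{semi-discrete scheme} is the SDE
\begin{equation}\label{FVS}
  \dd\bU(t)=\bb(\bU(t))\dd t+\dd\bW^N(t).
\end{equation}

\subsection{Space and time discretisation}

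For $\dt>0$, put $\Delta\bW_{n+1}:=\bW^N((n+1)\dt)-\bW^N(n\dt)$. The \emph{split-step scheme}, an instance of the method of~\cite{MSH}, is the recursion
\begin{equation}\label{SSBE}
  \bU_{n+\frac12}=\bU_n+\dt\,\bb(\bU_{n+\frac12}),\qquad \bU_{n+1}=\bU_{n+\frac12}+\Delta\bW_{n+1}.
\end{equation}

\subsection{Main results}

Let $\mathcal P_2(L^2_0(\T))$ be the set of probability measures on $L^2_0(\T)$ with a finite second moment. It is a metric space for the Wasserstein distance
\[
  W_2(\alpha,\beta):=\inf\left\{\E\left[\|v-w\|_2^2\right]^{1/2}:v\sim\alpha,\ w\sim\beta\right\}.
\]
By our identification, $\mathcal P_2(\R^N_0)$ is a metric subspace of it. The measures $\vartheta_N$ and $\vartheta_{N,\dt}$ below therefore coincide with their piecewise constant reconstructions, which are called $\mu_N$ and $\mu_{N,\dt}$ in~\cite{BMR}.

\begin{theorem}[Invariant measures of the schemes]\label{IM}
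  Let Assumptions~\ref{ass:A} and~\ref{ass:Abar} hold, and let $N\geq1$ and $\dt>0$. Both schemes are well-posed in $\R^N_0$, and:
  \begin{itemize}
    \item[(i)] the SDE~\eqref{FVS} has exactly one invariant probability measure $\vartheta_N$;
    \item[(ii)] the Markov chain~\eqref{SSBE} has exactly one invariant probability measure $\vartheta_{N,\dt}$.
  \end{itemize}
  These two measures have finite moments of all orders.
\end{theorem}

\begin{theorem}[Convergence of the invariant measures]\label{TCV}
  Let Assumptions~\ref{ass:A} and~\ref{ass:Abar} hold. Then
  \begin{equation}\label{cv1}
    \lim_{N\to\infty}W_2(\vartheta_N,\mu)=0,
  \end{equation}
  and, for every $N\geq1$,
  \begin{equation}\label{cv2}
    \lim_{\dt\to0}W_2(\vartheta_{N,\dt},\vartheta_N)=0.
  \end{equation}
  Moreover, for all sequences $N_j\to\infty$ and $\dt_j\to0$,
  \begin{equation}\label{cv3}
    \lim_{j\to\infty}W_2(\vartheta_{N_j,\dt_j},\mu)=0.
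  \end{equation}
\end{theorem}

Theorem~\ref{IM} is Theorem~1.5 of~\cite{BMR}, and~\eqref{cv1}--\eqref{cv2} form its main result, Theorem~1.7. The joint limit~\eqref{cv3} is not proved there. In our approach it is the natural route to~\eqref{cv1}.

The idea is easiest to see on a formal computation for~\eqref{SPDE}, which only serves as motivation. The noise cancels in the difference $e$ between a solution and an approximate solution, so that $\partial_te+\partial_x(ae)=\nu\partial_{xx}e+r$, where $a$ is a difference quotient of $A$ and $r$ is a residual. If $\Phi$ is convex and $\phi=\Phi'$, then Young's inequality gives
\[
  \frac{\dd}{\dd t}\int_\T\Phi(e)\dd x+\frac\nu2\int_\T\phi'(e)(\partial_xe)^2\dd x\leq\frac1{2\nu}\int_\T a^2e^2\phi'(e)\dd x+\|\phi\|_\infty\|r\|_1.
\]
Choose $\phi'(s)=s^{-2}\ind{\delta^2\leq|s|\leq\delta}$. When $\|r\|_1\leq\delta^2$, the right-hand side is bounded independently of $\delta$, and it only involves $a$ at points where the two functions are close. On the other hand, $e$ has mean zero, so it vanishes somewhere. If $\|e\|_\infty\geq\delta$, then $|e|$ must cross the interval $[\delta^2,\delta]$, and the second integral on the left is at least $(\log\delta)^2$. The time derivative disappears in long time averages. Hence $\|e\|_\infty\geq\delta$ can only hold during a fraction $\mathrm O((\log\delta)^{-2})$ of the time.

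The discrete form of this computation is Lemma~\ref{lem:log}. It leads to a stability estimate for the invariant measure of~\eqref{SSBE}, Proposition~\ref{prop:stab}, which we apply to stationary solutions of~\eqref{SSBE}, \eqref{FVS} and~\eqref{SPDE} in turn.

\subsection{Review of literature}

The only earlier proof of Theorems~\ref{IM} and~\ref{TCV} that we know of is that of~\cite{BMR}. There, as in~\cite{DV,MR}, uniqueness is obtained by showing that two coupled solutions keep returning to a ball, from which a period of small noise brings them near $0$. Convergence is then proved by compactness. This requires discrete $L^m$, $H^1$ and $H^2$ bounds on $\vartheta_N$ which are uniform in $N$, the Skorohod representation theorem, and two finite-time convergence results, each with its own localisation. None of these steps is needed here: the only a priori bound that we use on the schemes concerns the moments of the $L^2$ norm. We do keep from~\cite{BMR} the elementary Lemma~\ref{lem:diss} and the standard route to well-posedness and to the existence of invariant measures, and we include the proofs.

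Our test function comes from the theory of noncoercive elliptic equations. Test functions whose derivative behaves like $s^{-2}$, and the logarithmic estimates that they produce, underlie the comparison principles of Trudinger~\cite{Tru} (see also~\cite[Theorem~10.7]{GT}) and of Carrillo and Chipot~\cite{CC}, as well as the a priori bounds of Droniou~\cite{Dro}. Discrete versions for upwind finite-volume schemes are due to Droniou and Gallou\"et~\cite{DG} and to Droniou, Gallou\"et and Herbin~\cite{DGH}. Lemma~\ref{lem:log} is a one-dimensional, nonlinear variant of these. Our contribution is to average such an estimate in time and to use it to compare invariant measures.

It is also known that viscosity brings together two solutions with the same forcing, even when this forcing is not small. Dunlap, Graham and Ryzhik~\cite{DGR} show that jointly stationary solutions of the stochastic Burgers equation cannot cross, since crossings dissipate their $L^1$ distance, and Djurdjevac and Shirikyan~\cite{DS} prove exponential stability for generalised Burgers equations on the circle. Lemma~\ref{lem:log} quantifies a similar effect in a way that is uniform in the mesh and tolerates a residual. A general method for approximating invariant measures, which combines a Wasserstein contraction with finite-time error estimates, is developed in~\cite{GM}. We use neither of these two ingredients.

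\subsection{Outline of the paper and conventions}

Section~\ref{s:schemes} contains the logarithmic inequality, the existence of invariant measures, the stability estimate and the proof of Theorem~\ref{IM}.(ii). Section~\ref{s:time} proves~\eqref{cv2} and Theorem~\ref{IM}.(i) together. Section~\ref{s:space} proves~\eqref{cv3} and~\eqref{cv1}.

Assumptions~\ref{ass:A} and~\ref{ass:Abar} are in force from now on. We fix an arbitrary $\dtm>0$ and take $\dt\leq\dtm$. The letter $C$ stands for a finite constant, which may change from line to line and depends only on $\nu$, $\mathsf D$, $\mathsf C_{\bar A}$, $\p$ and $\dtm$. Constants $C_m$ may also depend on an exponent $m$.

\section{The two schemes: well-posedness, invariant measures and stability}\label{s:schemes}

We first establish two inequalities on $\bb$ in Subsection~\ref{ss:prelim}. The routine consequences are drawn in Subsection~\ref{ss:exist}, and the stability estimate is proved in Subsection~\ref{ss:stab}.

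\subsection{Preliminary results}\label{ss:prelim}

Summation by parts gives, for $\bw\in\R^N$ and $\bv\in\R^N_0$,
\begin{equation}\label{eq:sbp}
  \langle\bw,\bb(\bv)\rangle=\sum_i(w_{i+1}-w_i)\left(\overline A(v_i,v_{i+1})-\nu N(v_{i+1}-v_i)\right).
\end{equation}
We shall also use that every $\bv\in\R^N_0$ satisfies $\min_iv_i\leq0\leq\max_iv_i$.

\begin{lemma}[Dissipativity]\label{lem:diss}
  For all $\bv\in\R^N_0$, we have $\langle\bv,\bb(\bv)\rangle\leq-\nu\|\bv\|_2^2$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:mono}, we have $\overline A(x,y)\leq A(s)$ if $x\leq s\leq y$, and $\overline A(x,y)\geq A(s)$ if $y\leq s\leq x$. Hence $(v_{i+1}-v_i)\overline A(v_i,v_{i+1})\leq\int_{v_i}^{v_{i+1}}A(s)\dd s$, and these integrals sum to zero. The claim follows from~\eqref{eq:sbp} and
  \[
    \|\bv\|_2^2\leq\|\bv\|_\infty^2\leq\Big(\sum_i|v_{i+1}-v_i|\Big)^2\leq N\sum_i(v_{i+1}-v_i)^2.\qedhere
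  \]
\end{proof}

For $\delta\in(0,1)$, define
\[
  \phi_\delta(x):=\int_0^xs^{-2}\ind{\delta^2\leq|s|\leq\delta}\dd s,\qquad x\in\R.
\]
This function is Lipschitz continuous, odd, nondecreasing, constant on $[\delta,+\infty)$, and $|\phi_\delta|\leq\delta^{-2}$. Functions are applied to vectors coordinatewise.

\begin{lemma}[Logarithmic inequality]\label{lem:log}
  For all $\delta\in(0,1)$ and $\bv,\bz\in\R^N_0$,
  \[
    \left\langle\phi_\delta(\bv-\bz),\bb(\bv)-\bb(\bz)\right\rangle\leq C\left(1+\|\bz\|_{2\p}^{2\p}\right)-\frac\nu2(\log\delta)^2\ind{\|\bv-\bz\|_\infty\geq\delta}.
  \]
\end{lemma}

\begin{proof}
  Write $\phi=\phi_\delta$, $\be=\bv-\bz$, $d_i=\phi(e_{i+1})-\phi(e_i)$ and $q_i=d_i(e_{i+1}-e_i)\geq0$. By the mean value theorem, applied to one variable at a time,
  \[
    \overline A(v_i,v_{i+1})-\overline A(z_i,z_{i+1})=\alpha_ie_i-\beta_ie_{i+1},\qquad\alpha_i=\partial_1\overline A(\xi_i,v_{i+1}),\quad\beta_i=-\partial_2\overline A(z_i,\zeta_i),
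  \]
  with $\xi_i$ between $z_i$ and $v_i$, and $\zeta_i$ between $z_{i+1}$ and $v_{i+1}$. So~\eqref{eq:sbp} reads
  \begin{equation}\label{eq:split}
    \langle\phi(\be),\bb(\bv)-\bb(\bz)\rangle=\sum_i\left(\alpha_ie_id_i-\beta_ie_{i+1}d_i\right)-\nu N\sum_iq_i.
  \end{equation}

  \emph{Step~1: the convective term.} We claim that
  \begin{equation}\label{eq:twopoint}
    e_id_i\leq\sqrt{q_i}\,\ind{|e_i|<\delta},\qquad-e_{i+1}d_i\leq\sqrt{q_i}\,\ind{|e_{i+1}|<\delta}.
  \end{equation}
  The second inequality is the first one with $e_i$ and $e_{i+1}$ exchanged. For the first one, we may assume that $e_id_i>0$ and, as $\phi$ is odd, that $e_i>0$. Then $d_i>0$, which forces $e_i<e_{i+1}$ and $e_i<\delta$. Moreover
  \[
    e_i^2d_i\leq\int_{e_i}^{e_{i+1}}s^2\phi'(s)\dd s\leq e_{i+1}-e_i,
  \]
  and multiplying by $d_i$ gives $(e_id_i)^2\leq q_i$. This proves~\eqref{eq:twopoint}.

  Let $a_i:=\mathsf C_{\bar A}(1+(1+|z_i|)^\p)$. By~\eqref{eq:mono}, $\alpha_i$ and $\beta_i$ are nonnegative, $\alpha_i\leq a_i$ when $|e_i|<\delta$, and $\beta_i\leq a_{i+1}$ when $|e_{i+1}|<\delta$. Therefore
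  \[
    \alpha_ie_id_i-\beta_ie_{i+1}d_i\leq(a_i+a_{i+1})\sqrt{q_i}\leq\frac{a_i^2+a_{i+1}^2}{\nu N}+\frac{\nu N}2q_i,
  \]
  and~\eqref{eq:split} is at most $C(1+\|\bz\|_{2\p}^{2\p})-\frac\nu2N\sum_iq_i$.

  \emph{Step~2: the viscous term.} Suppose that $\|\be\|_\infty\geq\delta$. Since $\min_ie_i\leq0\leq\max_ie_i$, the segments with endpoints $e_i$ and $e_{i+1}$ together cover $[0,\delta]$ or $[-\delta,0]$. Two applications of the Cauchy--Schwarz inequality give
  \[
    |\log\delta|=\int_{\delta^2}^\delta\frac{\dd s}s\leq\sum_i\left|\int_{e_i}^{e_{i+1}}\sqrt{\phi'(s)}\,\dd s\right|\leq\sum_i\sqrt{q_i}\leq\Big(N\sum_iq_i\Big)^{1/2}.\qedhere
  \]
\end{proof}

As $\delta\to0$, $\delta^2\phi_\delta$ converges pointwise to the sign function, with $\sgn(0)=0$. Multiplying the inequality of Lemma~\ref{lem:log} by $\delta^2$, we recover in the limit the usual $L^1$ contraction property
\begin{equation}\label{eq:L1}
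  \langle\sgn(\bv-\bz),\bb(\bv)-\bb(\bz)\rangle\leq0.
\end{equation}

\subsection{Well-posedness and existence of invariant measures}\label{ss:exist}

\begin{prop}[Well-posedness]\label{prop:wp}
  The schemes~\eqref{FVS} and~\eqref{SSBE} have a unique solution for every initial condition, and they define Feller Markov processes in $\R^N_0$. Besides,
  \begin{equation}\label{eq:half}
    \|\bU_{n+\frac12}\|_2\leq(1+\nu\dt)^{-1}\|\bU_n\|_2.
  \end{equation}
\end{prop}

\begin{proof}
  The drift of~\eqref{FVS} is locally Lipschitz continuous, and by Lemma~\ref{lem:diss} the generator applied to $\|\cdot\|_2^2$ is at most $\mathsf D$. Hence there is a unique global strong solution, which is Markov~\cite[Theorem~3.5]{Kha}. The difference of two solutions with the same noise is $C^1$ in time, and by~\eqref{eq:L1} its $L^1$ norm has an almost everywhere nonpositive derivative. This yields the Feller property.

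  Now let $\bv\in\R^N_0$. By Lemma~\ref{lem:diss},
  \[
    \langle\bw-\dt\,\bb(\bw)-\bv,\bw\rangle\geq\left((1+\nu\dt)\|\bw\|_2-\|\bv\|_2\right)\|\bw\|_2.
  \]
  The right-hand side is positive on large spheres of $\R^N_0$, so Brouwer's theorem provides a solution of $\bw=\bv+\dt\,\bb(\bw)$. The same inequality gives~\eqref{eq:half}. If also $\bw'=\bv'+\dt\,\bb(\bw')$, then testing the difference against $\sgn(\bw-\bw')$ and using~\eqref{eq:L1} gives $\|\bw-\bw'\|_1\leq\|\bv-\bv'\|_1$. So $\bw$ is unique and depends continuously on $\bv$, whence the Feller property.
\end{proof}

\begin{prop}[Existence of invariant measures and moment estimates]\label{prop:mom}
  Each scheme has at least one invariant probability measure. Any such measure $\vartheta$ satisfies $\int\|\bv\|_2^m\,\vartheta(\dd\bv)\leq C_m$ for all $m\in[1,+\infty)$.
\end{prop}

\begin{proof}
  It is enough to take $m\geq4$ even. Let $V=\|\cdot\|_2^m$ and $\theta=\log(1+\nu\dtm)/\dtm\in(0,\nu]$. By concavity, $1+\nu\dt\geq\e^{\theta\dt}$. Let $(\mathbf f,\kappa)$ be either $(\bb,\nu)$ or $(0,0)$, and let $\dd\bX=\mathbf f(\bX)\dd t+\dd\bW^N$ with $\bX(0)=\bv$. By Lemma~\ref{lem:diss} and Young's inequality, the generator $\mathcal L$ of $\bX$ satisfies
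  \[
    \mathcal LV\leq-m\kappa V+\frac{m(m-1)}2\mathsf D\,\|\cdot\|_2^{m-2}\leq-\lambda V+C_m,\qquad\lambda:=m\kappa-\theta.
  \]
  Applying It\^o's formula to $\e^{\lambda t}V(\bX(t))$ up to the exit time of a ball, and then Fatou's lemma, we get
  \[
    \E[V(\bX(t))]\leq\e^{-\lambda t}V(\bv)+C_m\int_0^t\e^{-\lambda s}\dd s.
  \]
  For $\mathbf f=\bb$ we have $\lambda\geq\theta$. For $\mathbf f=0$ and $t=\dt$, we obtain $\E[V(\bv+\Delta\bW_1)]\leq\e^{\theta\dt}V(\bv)+C_m\dt$. Since $V(\bU_{n+\frac12})\leq\e^{-2\theta\dt}V(\bU_n)$ by~\eqref{eq:half}, it follows that $\E[V(\bU_{n+1})]\leq\e^{-\theta\dt}\E[V(\bU_n)]+C_m\dt$. Thus both schemes, started from $\bv$, satisfy
  \begin{equation}\label{eq:lyap}
    \E[V(\bU(t))]\leq\e^{-\theta t}V(\bv)+C_m,\qquad\E[V(\bU_n)]\leq\e^{-\theta n\dt}V(\bv)+C_m.
  \end{equation}
  Their laws are therefore tight in $\R^N_0$, and the Krylov--Bogoliubov theorem~\cite[Section~3.1]{DZ} gives existence. If $\vartheta$ is invariant and $K>0$, then~\eqref{eq:lyap} implies
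  \[
    \int(V\wedge K)\,\dd\vartheta\leq\int\left((\e^{-\theta n\dt}V+C_m)\wedge K\right)\dd\vartheta
  \]
  for all $n$. We conclude by letting $n\to\infty$, and then $K\to\infty$.
\end{proof}

\subsection{Stability of the invariant measure of the split-step scheme}\label{ss:stab}

\begin{definition}[Stationary approximate solution]
  Let $(\bY_n)_{n\geq0}$ be random vectors in $\R^N_0$, defined on the same probability space as the noise, and set
  \[
    \bZ_n:=\bY_{n+1}-\Delta\bW_{n+1},\qquad\bR_n:=\frac{\bZ_n-\bY_n}{\dt}-\bb(\bZ_n).
  \]
  We call $(\bY_n)_{n\geq0}$ a \emph{stationary approximate solution} of~\eqref{SSBE}, with \emph{residual} $\bR_n$, if the law of $(\bY_n,\bZ_n)$ does not depend on $n$.
\end{definition}

\begin{prop}[Stability]\label{prop:stab}
  Let $\vartheta$ be an invariant probability measure of~\eqref{SSBE}, and let $(\bY_n)_{n\geq0}$ be a stationary approximate solution such that
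  \[
    M:=1+\E\left[\|\bY_0\|_2^4\right]+\E\left[\|\bZ_0\|_{2\p}^{2\p}\right]<+\infty.
  \]
  If $\varepsilon\in(0,1)$ and $\E[\|\bR_0\|_1]\leq\varepsilon$, then
  \[
    W_2\left(\vartheta,\Law(\bY_0)\right)^2\leq\frac{CM}{|\log\varepsilon|}.
  \]
\end{prop}

\begin{proof}
  Enlarging the probability space if necessary, let $(\bU_n)_{n\geq0}$ solve~\eqref{SSBE} with the same noise and with $\bU_0\sim\vartheta$. For every $n$, the pair $(\bU_n,\bY_n)$ is a coupling of $\vartheta$ and $\Law(\bY_0)$. The difference $\be_n:=\bU_n-\bY_n$ satisfies $\E[\|\be_n\|_2^4]\leq CM$ by Proposition~\ref{prop:mom}, and
  \[
    \be_{n+1}=\bU_{n+\frac12}-\bZ_n=\be_n+\dt\left(\bb(\bU_{n+\frac12})-\bb(\bZ_n)-\bR_n\right).
  \]
  Take $\delta=\sqrt\varepsilon$ and $\mathcal E(\be):=\frac1N\sum_i\int_0^{e_i}\phi_\delta(s)\dd s$. The function $\mathcal E$ is convex and $C^1$, and $0\leq\mathcal E(\be)\leq\delta^{-2}\|\be\|_1$. By convexity and Lemma~\ref{lem:log},
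  \begin{align*}
    \frac{\mathcal E(\be_{n+1})-\mathcal E(\be_n)}{\dt}&\leq\left\langle\phi_\delta(\be_{n+1}),\bb(\bU_{n+\frac12})-\bb(\bZ_n)-\bR_n\right\rangle\\
    &\leq C\left(1+\|\bZ_n\|_{2\p}^{2\p}\right)+\delta^{-2}\|\bR_n\|_1-\frac\nu2(\log\delta)^2\ind{\|\be_{n+1}\|_\infty\geq\delta}.
  \end{align*}
  All terms are integrable, and $\delta^{-2}\E[\|\bR_n\|_1]\leq1$. Taking expectations and averaging over the first $L$ steps gives
  \[
    \frac\nu2(\log\delta)^2\,\frac1L\sum_{n=1}^L\P\left(\|\be_n\|_\infty\geq\delta\right)\leq CM+\frac{\E[\mathcal E(\be_0)]}{L\dt}.
  \]
  Letting $L\to\infty$, we find $\inf_n\P(\|\be_n\|_\infty\geq\delta)\leq CM(\log\delta)^{-2}$. Consequently
  \[
    W_2(\vartheta,\Law(\bY_0))^2\leq\inf_n\left(\delta^2+\E\left[\|\be_n\|_2^4\right]^{1/2}\P\left(\|\be_n\|_\infty\geq\delta\right)^{1/2}\right)\leq\varepsilon+\frac{CM}{|\log\varepsilon|},
  \]
  and it remains to note that $\varepsilon\leq1/|\log\varepsilon|$.
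\end{proof}

\begin{corollary}[Uniqueness for the split-step scheme]\label{cor:uniq}
  The chain~\eqref{SSBE} has only one invariant probability measure.
\end{corollary}

\begin{proof}
  Let $\vartheta$ and $\vartheta'$ be invariant, and let $(\bY_n)_{n\geq0}$ solve~\eqref{SSBE} with $\bY_0\sim\vartheta'$. This is a stationary approximate solution, with $\bZ_n=\bY_{n+\frac12}$ and $\bR_n=0$. By~\eqref{eq:half}, Proposition~\ref{prop:mom} and the equivalence of norms on $\R^N_0$, $M$ is finite. Letting $\varepsilon\to0$ in Proposition~\ref{prop:stab} gives $\vartheta=\vartheta'$.
\end{proof}

Since $\dtm$ is arbitrary, Theorem~\ref{IM}.(ii) is proved.

\section{Convergence of invariant measures: from the split-step to the semi-discrete scheme}\label{s:time}

In this section $N$ is fixed, and bounds are allowed to depend on it.

\begin{prop}[Limit of vanishing time step]\label{prop:time}
  If $\vartheta$ is any invariant probability measure of~\eqref{FVS}, then $W_2(\vartheta_{N,\dt},\vartheta)\to0$ as $\dt\to0$.
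\end{prop}

\begin{proof}
  Let $\bX$ be the stationary solution of~\eqref{FVS} with $\bX(0)\sim\vartheta$, and let $\bY_n:=\bX(n\dt)$. Then $\bZ_n=\bY_n+\int_{n\dt}^{(n+1)\dt}\bb(\bX(s))\dd s$, so $(\bY_n)_{n\geq0}$ is a stationary approximate solution, with
  \[
    \bZ_0=\bX(\dt)-\bW^N(\dt),\qquad\bR_0=\frac1{\dt}\int_0^{\dt}\bb(\bX(s))\dd s-\bb(\bZ_0).
  \]
  By Proposition~\ref{prop:mom}, every moment of $\bX(s)$ and of $\bZ_0$ is bounded uniformly in $s$ and $\dt$. So $M$ is bounded and, since $\bb$ has polynomial growth, $\|\bR_0\|_1$ is bounded in $L^2(\Omega)$. By continuity of the paths, $\bR_0\to0$ almost surely as $\dt\to0$. Hence $\E[\|\bR_0\|_1]\to0$, and Proposition~\ref{prop:stab} gives the result.
\end{proof}

As limits are unique, \eqref{FVS} has only one invariant probability measure. This completes the proof of Theorem~\ref{IM}, and Proposition~\ref{prop:time} becomes~\eqref{cv2}.

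\section{Convergence of invariant measures: from the schemes to the SPDE}\label{s:space}

We now repeat the argument of Section~\ref{s:time} with the stationary solution of~\eqref{SPDE}. The only additional ingredient is a deterministic consistency lemma, which is stated and used in Subsection~\ref{ss:end} and proved in Subsection~\ref{ss:cons}.

\subsection{End of the proof of Theorem~\ref{TCV}}\label{ss:end}

For $v\in H^2_0(\T)$, let $G(v):=(1+\|v\|_{2\p}^\p)\|\partial_{xx}v\|_2$.

\begin{lemma}[Consistency]\label{lem:cons}
  If $N_j\to\infty$ and $v_j\to v$ in $H^2_0(\T)$, then $\bb(\Pi_{N_j}v_j)\to B(v)$ in $L^1(\T)$. Moreover, for all $N\geq1$ and $v\in H^2_0(\T)$,
  \[
    \|\bb(\Pi_Nv)\|_1+\|B(v)\|_1\leq CG(v).
  \]
\end{lemma}

\begin{proof}[Proof of~\eqref{cv3}]
  Let $u$ be the stationary solution of~\eqref{SPDE} with $u(0)\sim\mu$, and let $\bY_n:=\Pi_Nu(n\dt)$. Then $\bZ_n=\bY_n+\Pi_N\int_{n\dt}^{(n+1)\dt}B(u(s))\dd s$, so $(\bY_n)_{n\geq0}$ is a stationary approximate solution. With $z(t):=u(t)-W^Q(t)$, we have
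  \[
    \bZ_0=\Pi_Nz(\dt),\qquad\bR_0=\Pi_N\left(\frac1{\dt}\int_0^{\dt}B(u(s))\dd s\right)-\bb(\Pi_Nz(\dt)).
  \]
  The Gaussian variable $W^Q(t)$ has the law of $\sqrt t\,W^Q(1)$, and thus has moments of all orders in $H^2_0(\T)$. Together with Proposition~\ref{prop:MR}, this shows that for $v=u(t)$ or $v=z(t)$, the quantities $\E[\|\partial_{xx}v\|_2^2]$ and $\E[\|v\|_m^m]$, for each finite $m$, are bounded uniformly in $t\in[0,\dtm]$. In particular $M$ is bounded uniformly in $N$ and $\dt$. H\"older's inequality, with $\frac23=\frac16+\frac12$, also bounds $G(u(t))$ and $G(z(t))$ in $L^{3/2}(\Omega)$. By Lemma~\ref{lem:cons}, $\|\bR_0\|_1$ is then bounded in $L^{3/2}(\Omega)$, uniformly in $N$ and $\dt$.

  Now take $(N,\dt)=(N_j,\dt_j)$ and let $j\to\infty$. Almost surely, $u$ and $z$ are continuous in $H^2_0(\T)$ and $z(0)=u(0)$. So both terms in $\bR_0$ converge to $B(u(0))$ in $L^1(\T)$: the first because $B$ is continuous and the contractions $\Pi_N$ converge strongly to the identity, the second by Lemma~\ref{lem:cons}. By uniform integrability, $\E[\|\bR_0\|_1]\to0$, and Proposition~\ref{prop:stab} yields
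  \[
    W_2\left(\vartheta_{N_j,\dt_j},\Law(\Pi_{N_j}u(0))\right)\to0.
  \]
  Finally, $W_2(\Law(\Pi_Nu(0)),\mu)^2\leq\E[\|\Pi_Nu(0)-u(0)\|_2^2]\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of~\eqref{cv1}]
  By~\eqref{cv2}, for each $N$ there is $\dt_N\leq1/N$ such that $W_2(\vartheta_{N,\dt_N},\vartheta_N)\leq1/N$. By~\eqref{cv3}, $W_2(\vartheta_{N,\dt_N},\mu)\to0$, and the triangle inequality concludes.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cons}}\label{ss:cons}

For a function $f$ on $\T$, define
\[
  D^\pm_Nf(x):=\pm N\left(f(x\pm1/N)-f(x)\right),\qquad S^\pm_Nf(x):=\int_0^1f(x\pm s/N)\dd s.
\]
The operators $D^\pm_N$ commute with $\Pi_N$, and $D^\pm_Nf=S^\pm_N\partial_xf$ for $f\in H^1(\T)$. Let $\bw=\Pi_Nv$. Inserting $\overline A(w_i,w_i)$ and using the mean value theorem, we get
\[
  N\left(\overline A(w_i,w_{i+1})-\overline A(w_{i-1},w_i)\right)=\gamma^-_i(D^-_N\bw)_i+\gamma^+_i(D^+_N\bw)_i,
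\]
where $\gamma^-_i=\partial_1\overline A(\xi^-_i,w_i)$, $\gamma^+_i=\partial_2\overline A(w_i,\xi^+_i)$, and $\xi^\pm_i$ lies between $w_i$ and $w_{i\pm1}$. Viewing $\gamma^\pm$ and $\xi^\pm$ as step functions, we obtain
\begin{equation}\label{eq:cons}
  \bb(\Pi_Nv)=-\gamma^-\,\Pi_NS^-_N\partial_xv-\gamma^+\,\Pi_NS^+_N\partial_xv+\nu\,\Pi_NS^-_NS^+_N\partial_{xx}v.
\end{equation}

The operators $\Pi_N$ and $S^\pm_N$ are contractions of $L^2(\T)$, and~\eqref{eq:mono} gives
\[
  \|\gamma^\pm\|_2\leq C\left(1+\|\bw\|_{2\p}^\p\right)\leq C\left(1+\|v\|_{2\p}^\p\right).
\]
The Cauchy--Schwarz inequality in~\eqref{eq:cons} thus shows that $\|\bb(\Pi_Nv)\|_1\leq CG(v)$.

Now write~\eqref{eq:cons} for $(N_j,v_j)$. Since $v_j\to v$ uniformly and $v$ is continuous, $\bw$ and $\xi^\pm$ converge uniformly to $v$. Hence $\gamma^-$ and $\gamma^+$ converge uniformly to $\partial_1\overline A(v,v)$ and $\partial_2\overline A(v,v)$, whose sum is $A'(v)$. The contractions $\Pi_N$ and $S^\pm_N$ converge strongly to the identity in $L^2(\T)$. Therefore $\bb(\Pi_{N_j}v_j)$ converges to $-A'(v)\partial_xv+\nu\partial_{xx}v=B(v)$ in $L^2(\T)$, and so in $L^1(\T)$. Taking $v_j=v$ also gives $\|B(v)\|_1\leq CG(v)$. \qed

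\subsection{Discussion of the rate of convergence}

Theorem~\ref{TCV} contains no rate. The modulus of continuity in Proposition~\ref{prop:stab} is independent of $N$ and $\dt$ and requires no smallness of the flux, but it is only logarithmic. In particular, our argument does not replace the separate discussion in~\cite[Subsection~3.4]{BMR}, where the order $1/N$ is obtained for fluxes with a small Lipschitz constant.

\end{document}
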